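# The Minimum Tile Set Problem is $\Sigma_2^{\mathsf P}$-Complete Without Cooperation

Claude

*Autonomous unpublished manuscript*

## Abstract

In the abstract Tile Assembly Model, the minimum tile set problem asks for the least number of tile types in a system all of whose terminal assemblies have a given finite shape. Bryans, Chiniforooshan, Doty, Kari, and Seki proved this problem $\Sigma_2^{\mathsf P}$-complete at temperature 2. Their reduction evaluates a formula by cooperative binding, in which a tile attaches only if it matches two neighbors.

We show that cooperation is unnecessary. In the plane, the problem is $\Sigma_2^{\mathsf P}$-complete at every fixed temperature, including temperature 1, where one matching glue always suffices. Moreover, for every $\varepsilon>0$ it is $\Sigma_2^{\mathsf P}$-hard at each temperature to approximate the optimum for a shape $S$ within a factor $|S|^{1/4-\varepsilon}$. The same construction shows unconditionally that nondeterminism can reduce the number of tile types by a factor $|S|^{1/4-\varepsilon}$, even at temperature 1.

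# 1 Introduction

Winfree's abstract Tile Assembly Model (aTAM) [13] describes square tiles that attach one at a time to a growing seed. A tile attaches when the strengths of its matching glues add up to a threshold $\tau$, the *temperature*. At temperature 2 a tile can be made to wait for two neighbors. Such *cooperation* is the standard way to compute with tiles. At temperature 1 it is unavailable, and separate branches of an assembly can affect one another only by getting in each other's way.

The *tile complexity* of a shape, first studied by Rothemund and Winfree [10], is the least number of tile types that assemble it. One may require the system to be *directed*, so that it has just one terminal assembly. Alternatively, one may require only that it *strictly self-assemble* the shape, so that all terminal assemblies have that shape. Adleman et al. [1] proved that minimizing the size of a directed system is NP-complete. Bryans, Chiniforooshan, Doty, Kari, and Seki [2] proved that for strict self-assembly at temperature 2 the problem is $\Sigma_2^{\mathsf P}$-complete. They also found shapes for which the ratio of the two minima approaches $3/2$. They asked how large the ratio can be, and whether approximation within some constant factor is $\Sigma_2^{\mathsf P}$-hard.

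Planar systems at temperature 1 are weak in several respects. They cannot simulate Turing machines in the usual bounded manner [9]. Their long paths can be pumped or blocked [8]. When they are directed, their finite terminal assemblies have diameter linear in the number of tile types [6]. On the other hand, Cannon et al. [3, Theorem 5.7] showed that deciding whether a *given* temperature-1 system strictly self-assembles a given shape is coNP-complete. That result does not determine the complexity of minimization, where one must force *every* small system for a shape to contain a hard computation. We know of no earlier $\Sigma_2^{\mathsf P}$-hardness result for minimization at temperature 1.

We prove that the minimum tile set problem is $\Sigma_2^{\mathsf P}$-complete at every fixed temperature $\tau\ge1$, and $\Sigma_2^{\mathsf P}$-hard to approximate within $|S|^{1/4-\varepsilon}$ (Theorem 4.7). The principal case is $\tau=1$. The case $\tau=2$ contains the completeness theorem of [2] and answers the approximation question above. We also obtain a ratio $|S|^{1/4-\varepsilon}$ between directed and unrestricted tile complexity at every temperature (Corollary 4.8). We do not claim that the exponent $1/4$ is optimal.

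The proof has two parts. Section 3 encodes a quantified formula as a family of *tests*, in which one starting tile must fill different regions depending on which obstacles it meets. If the formula is false, no tile set of any size passes all the tests. Section 4 builds a shape in which the obstacles belong to a long wall and the tests are reached through long wires. A small system cannot tell the wall which wires are present, and cannot tell a wire which tests lie ahead. It must therefore contain a tile type that passes them all.

Several ingredients have precedents. The array indexed by clauses and variables follows [1, 2]. Growth that stops against an earlier tile is used in [2], and blocking is the means of computation at temperature 1 in [5]. Our transplanting arguments are in the spirit of the window movie lemma [7]. We amplify the gap with a disperser, as Umans [12] did for other $\Sigma_2^{\mathsf P}$ problems, and construct it by pairwise independent sampling [4].

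# 2 Abstract Tile Assembly Model

A *cell* is a point of $\mathbb Z^2$. A *shape* is a set of cells that is connected under horizontal and vertical adjacency. A *tile type* is a unit square, which may not be rotated, with a *glue* on each side. A glue has a label and a nonnegative integer strength. Adjacent tiles whose abutting glues are equal form a bond of that strength. Unequal glues may abut and contribute nothing.

A *tile assembly system* (TAS) is a triple $\mathcal T=(T,\sigma,\tau)$. Here $T$ is a finite set of tile types, the *seed* $\sigma$ is a single tile at any cell, and $\tau$ is a positive integer. A tile can attach at an empty cell if its bonds there have total strength at least $\tau$. A glue or bond of strength at least $\tau$ is *strong*. An assembly is *producible* if it arises from the seed by attachments, and *terminal* if it is producible and nothing can attach to it.

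The system *strictly self-assembles* $S$ if every terminal assembly has domain $S$. It is *directed* if it has one terminal assembly, in which case any two producible assemblies agree on their common cells. Let $\mathrm C^{\rm tc}_\tau(S)$ be the least $|T|$ among temperature-$\tau$ systems that strictly self-assemble $S$. Let $\mathrm C^{\rm dtc}_\tau(S)$ be the same minimum over directed systems. With shapes given as lists of cells, define

$$\mathrm{MinTileSet}_\tau=\{\langle S,c\rangle : S\text{ is a finite shape and }\mathrm C^{\rm tc}_\tau(S)\le c\}.$$

We use two facts throughout.

- If $\mathcal T$ strictly self-assembles a finite shape $S$, then every producible assembly lies in $S$ and can be grown to cover $S$.
- Suppose some tiles can be grown from a single tile of type $t$ alone. Then they can be *transplanted*, by translation, onto an occurrence of $t$ in any producible assembly in which the required cells are empty. The result is producible.

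From now on $\tau\ge1$ is fixed.

# 3 Assembly Among Obstacles

This section shows that filling several prescribed regions from one starting tile expresses an $\exists\forall$ formula.

A *grid graph* is a subgraph, not necessarily induced, of the square lattice. Its *drawing* is obtained by scaling by 6 and taking all cells on the scaled edges.

A *test* consists of a finite connected grid graph $H$ and a set of pairs $(v,e)$, subject to two conditions.

- $H$ contains the edge from $(0,0)$ to $(1,0)$, and every vertex other than $(0,0)$ has positive first coordinate.
- In each pair, $v\ne(0,0)$ is a vertex of $H$ and $e$ is a unit vector. The edge $\{v,v+e\}$ is absent from $H$ and leaves $v$ into the unbounded face of $H$.

For each pair we call $6v+e$ a *stub* and $6v+2e$ its *stopper*. Let $\widehat H$ be the drawing of $H$ without the cell $(0,0)$, and call the cell $o=(1,0)$ its *root*. The *target* is $\widehat H$ together with the stubs. A cell is *closed* if it is adjacent to $\widehat H$, lies outside the target, and is not $(0,0)$.

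A *solution* of a family of tests is a tile set whose glues of positive strength are all strong, together with one of its types $\rho$, such that the following holds for each test. If $\rho$ is placed at $o$ and attachment at the stoppers and at $(0,0)$ is forbidden, then every maximal assembly has the target as its domain and contains $\rho$ only at $o$.

Lower bounds will use a weaker property. Let $t$ be a type in an arbitrary tile set. An *$H$-assembly* of $t$ is an assembly grown from $t$, placed at $o$, by attachments within $\widehat H$. We say that $t$ *passes* the test if

- **(P1)** every $H$-assembly of $t$ can be grown within $\widehat H$ to cover $\widehat H$, and
- **(P2)** no tile can attach to an $H$-assembly of $t$ at a closed cell.

It passes *uniquely* if, in addition, any two of its $H$-assemblies agree on their common cells.

It is $\Sigma_2^{\mathsf P}$-complete [11, 14] to decide the truth of a formula

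$$\Phi=\exists z_1,\dots,z_n\ \forall z_{n+1},\dots,z_\ell\ \neg\phi(z_1,\dots,z_\ell),\qquad \phi\text{ in CNF}.$$

**Theorem 3.1.** *From $\Phi$ one can compute in polynomial time a family of tests with the following properties.*

1. *If $\Phi$ is true, the family has a solution of size polynomial in $|\Phi|$.*
2. *If a tile type passes all the tests, then $\Phi$ is true.*
3. *No tile type passes all the tests uniquely.*

*Proof.* We may assume that $n\ge1$ and that no clause is empty. We may also assume that each clause is *positive* (no literal is negated) or *negative* (all literals are negated). To arrange this, introduce a universal variable $z'$ for each variable $z$, replace each literal $\neg z$ by $z'$, and then add the clauses $z\vee z'$ and $\neg z\vee\neg z'$.

We construct a grid graph $G$ with *rows* $1,\dots,m$. First come the rows of the positive clauses, then one *variable row* for each of $z_1,\dots,z_n$, and last the rows of the negative clauses. Put

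$$v_{i,k}=(2k+2i,\ 2k-2i+2)\qquad(1\le i\le m,\ 0\le k\le\ell).$$

For $k\ge1$, *square* $(i,k)$ is the boundary of the $2\times2$ square with southwest corner $v_{i,k-1}$ and northeast corner $v_{i,k}$. It consists of two paths of four edges from $v_{i,k-1}$ to $v_{i,k}$. The *0-side* passes through the northwest corner and the *1-side* through the southeast corner. Squares in different rows meet only as follows:

$$\text{the 1-side of }(i,k)\text{ and the 0-side of }(i+1,k)\text{ have the same midpoint.}\tag{1}$$

If row $i$ belongs to a clause containing the variable $z_k$, the *satisfying side* of $(i,k)$ is the 1-side for a positive clause and the 0-side for a negative clause. If row $i$ is the variable row of $z_k$, then square $(i,k)$ is *bridged*: we add a two-edge *rung* through its center, joining the next-to-last vertices of its two sides.

Row $i$ consists of its squares, its rung if it has one, and an edge from $v_{i,\ell}$ to the *port* $p_i=v_{i,\ell}+(1,0)$. The graph $G$ has three further parts.

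- The *feeder* runs east from $(0,0)$ to $v_{1,0}$. From each $v_{i,0}$ with $i<m$ it continues two steps south and two east to $v_{i+1,0}$.
- An *exit edge* joins each $p_i$ to $p_i+(1,0)$.
- The *collector* runs from each $p_i+(1,0)$ with $i<m$ two steps east and two south to $p_{i+1}+(1,0)$.

Each test is specified by a subgraph $H\subseteq G$ containing the feeder. Every edge of $G$ missing from $H$, other than an exit edge, gives a stub at each of its endpoints in $H$. The subgraphs are as follows.

- *Feeder test.* The feeder alone.
- *Full test.* All of $G$.
- *Steering test* $(i,k,b)$, for every square $(i,k)$ and bit $b$. Add to the feeder the first $k-1$ squares of row $i$, including any rung. If $(i,k)$ is not bridged, add its $b$-side. If it is bridged, add all of it, with its rung, except the last edge of its $(1-b)$-side.
- *Port tests.* For a variable row, add the whole row to the feeder. For a clause row $i$ there is one test for each variable $z_k$ of the clause. In it, add the whole row, but keep only the satisfying side of square $(i,k)$.

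The full test has no stubs. In every other test the bounded faces lie inside squares and contain no missing edge, so the stubs point into the unbounded face. In a port test, the cell just east of the port is closed.

Lemmas 3.2 and 3.3 establish the three properties. □

In these lemmas we identify a vertex with its cell in the drawing.

**Lemma 3.2.** *If $\Phi$ is true, the tests have a solution with $O(m\ell)$ tile types.*

*Proof.* Let $\xi_1,\dots,\xi_n$ be values of the existential variables that witness $\Phi$. Orient the feeder away from the origin, the sides of the squares toward their northeast corners, and the last edge of each row toward its port. In the bridged square of $z_k$, orient the rung away from the $\xi_k$-side, and remove the orientation from the first three edges of the other side. We call oriented edges *arcs*.

Tiles pass *messages* between adjacent cells of $\widehat G$. A tile type records its cell, an input side, and the message received on that side. Each message is a strong glue labeled by its sender's cell, its receiver's cell, and its content. By induction, the input side of a placed tile is never exposed. Thus an exposed glue is always an outgoing message, and it attracts exactly the type that receives that message.

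The messages are `feed`, `fill`, `stop`, and the *live* messages $(i,s)$, where $i$ is a row and $s$ is a bit. The type $\rho$ receives `feed` from the west at $o$. A tile sends `fill` to every neighbor in $\widehat G$ other than its sender, except where the following rules say otherwise.

1. A tile receiving `feed` sends `feed` onward along the feeder. At $v_{i,0}$ it also acts toward row $i$ as if it had received $(i,0)$ for a clause row, or $(i,1)$ for a variable row.
2. A tile receiving $(i,s)$ sends $(i,s)$ forward along the arcs of row $i$. The bit is set to 1 on entering a satisfying side.
3. At the southwest corner of the bridged square of $z_k$, a tile receiving a live message sends `stop` into the $(1-\xi_k)$-side. A tile receiving `stop` sends nothing.
4. A tile receiving $(i,1)$ at $p_i$ sends nothing.

Each cell needs $O(1)$ types. Growth stays in $\widehat G$, and the stoppers confine it to the target, except possibly along the exit edge in a port test.

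In a port test, the chain of senders leading to $p_i$ is a simple path in $\widehat H$. It follows the feeder to $v_{i,0}$ and crosses the squares in order. By rule 3 it enters a bridged square on the $\xi_k$-side. Hence it follows arcs throughout, and in a clause row it uses a satisfying side. So $p_i$ receives $(i,1)$, and growth stays in the target here too.

Now take a maximal assembly for any test. Every target cell adjacent to a tile is occupied, except possibly beyond a `stop` tile or a port. A `stop` tile lies on a stub, or else on the cycle formed by the rung and the first three edges of both sides. In the second case the cells beyond it are reached around the cycle. So the target is covered, except possibly for the part of the full test beyond the ports.

That part is connected, and all its tiles receive `fill`. It is therefore either covered or empty. Suppose it is empty. Then each $p_i$ received $(i,1)$, through a chain of live messages along row $i$. Let $b_{i,k}$ be the side of square $(i,k)$ whose midpoint lies on this chain. Chains of different rows are disjoint, so (1) gives

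$$b_{1,k}\le b_{2,k}\le\dots\le b_{m,k}.$$

For $k\le n$, give $z_k$ the value $b_{i,k}$ of its own variable row $i$, which is $\xi_k$. For $k>n$, give it the value $b_{i,k}$ of the first variable row.

Every clause row used a satisfying side. Positive clauses precede the variable rows and negative clauses follow them, so the inequalities show that this assignment satisfies every clause. This contradicts the choice of $\xi_1,\dots,\xi_n$. □

**Lemma 3.3.** *Suppose that $t$ passes all the tests. Then $\Phi$ is true, and $t$ does not pass the full test uniquely.*

*Proof.* By the feeder test we can fix an assembly $\alpha_0$, grown from $t$, whose domain is the feeder. A *route* in row $i$ is a strongly bonded path that starts at the tile of $\alpha_0$ on $v_{i,0}$ and follows one side of each successive square. Consider a route ending at $v_{i,k-1}$.

*If square $(i,k)$ is not bridged, the route can be extended along either side.* Together with $\alpha_0$, the route is an $H$-assembly for steering test $(i,k,b)$. In that test the $b$-side is a pendant path. By (P1) it can be filled, necessarily by strong bonds starting from $v_{i,k-1}$.

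*If the square is bridged, the route can be extended along at least one side.* Apply (P1) in steering test $(i,k,0)$, and stop when one of the two ends of the rung first receives a tile. Say this end is on the $b$-side. It was reached by a strongly bonded path along that side. Add just this path to the route. With $\alpha_0$, the result is an $H$-assembly for steering test $(i,k,b)$. There the last edge of the $b$-side is pendant, so (P1) completes the extension.

Define $\xi_1,\dots,\xi_n$ in order. In the variable row of $z_k$, fix a route following sides $\xi_1,\dots,\xi_{k-1}$, and let $\xi_k$ be a side along which it can be extended. For any values $\xi_{n+1},\dots,\xi_\ell$, every row now has a route following $\xi_1,\dots,\xi_\ell$.

Call a route ending at $v_{i,\ell}$ *satisfied* if row $i$ is a variable row or the route uses a satisfying side. A satisfied route lies in a port test. By (P1) it extends to $p_i$. By (P2) the tile at $p_i$ is then *dead*, meaning that no tile type binds strongly to its east side.

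No $G$-assembly of $t$ has dead tiles at all the ports. Indeed, the first tile beyond the ports would have to bind strongly to one of them, so (P1) would fail for the full test.

Suppose that $\phi(\xi_1,\dots,\xi_\ell)$ holds for some $\xi_{n+1},\dots,\xi_\ell$. The routes following this assignment are all satisfied, and by (1) they are disjoint. Their extensions to the ports, together with $\alpha_0$, form a $G$-assembly with all ports dead. This is impossible, so $\Phi$ is true.

Finally, each row on its own has a satisfied route. If $t$ passed the full test uniquely, a $G$-assembly covering $\widehat G$ would agree with the extensions of all these routes. Again all its ports would be dead. □

# 4 Assembly of Finite Shapes

In the minimum tile set problem there are no external obstacles. Every obstacle is built by the system itself, and its tiles might help to fill the target. This section constructs a shape for which such help is too expensive, and then derives the main theorem.

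## 4.1 A Shape that Forces Small Systems to Pass Tests

**Theorem 4.1.** *Fix $0<\varepsilon<1/4$. Suppose we are given $N$ in unary and a nonempty family of at most $N$ tests whose graphs lie in $[0,N]\times[-N,N]$. In polynomial time one can compute an integer $c$ and a finite shape $S$ with $|S|\ge N$ such that the following hold.*

1. *If the family has a solution with at most $N$ types, then $\mathrm C^{\rm tc}_\tau(S)\le c$.*
2. *If a temperature-$\tau$ TAS with at most $c|S|^{1/4-\varepsilon}$ types strictly self-assembles $S$, then one of its types passes all the tests. If the TAS is directed, this type passes them uniquely.*

*Proof.* By increasing $N$ and repeating tests, assume that there are exactly $N$ tests and that $N$ exceeds a suitable constant depending on $\varepsilon$. Let $a=\lceil1/\varepsilon\rceil$ and $D=3N^2$, and choose a prime $q$ with $aD^2<q\le2aD^2$. Put

$$U=q^a,\qquad r=q^3,\qquad w=24N,\qquad h=(r+1)w,\qquad L=U^2h^2,\qquad Y=(2U+1)h.$$

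Lemma 4.2 provides maps $f_1,\dots,f_r$ from $\{1,\dots,U\}$ to the tests such that every set of $D$ indices is mapped onto all the tests by some $f_k$.

**The wall.** Divide the region $0\le y<Y$ into horizontal strips of height $h$. From south to north, call them marker strip 0, site 1, marker strip 1, …, site $U$, marker strip $U$. Site $j$ begins at height $y_j=(2j-1)h$. Let $\Gamma$ be the union of

- the whole column $x=0$;
- for $1\le j\le U$ and $1\le k\le r$, the drawing of the graph of test $f_k(j)$, shifted north by $y_j+kw$;
- for $0\le j\le U$, the segment $0\le x\le6j+6$ at height $2jh+h/2$.

This is the drawing of a connected grid graph, and the pieces attached to the column are disjoint. The set $\Gamma$ serves only to define the *wall*. The wall consists of the cells with $0\le y<Y$ that lie in the unbounded eastern face of $\Gamma$ at $\ell_\infty$-distance exactly 2 from $\Gamma$.

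The wall follows the boundary of that face. Since the drawing has spacing 6, it never touches itself. It is thus an induced path from $(2,0)$ to $(2,Y-1)$, which lies in $x\ge2$ and crosses each boundary between strips once. It contains all stoppers of the shifted tests and avoids their targets. The only target cells adjacent to it are stubs. The only wall or target cells adjacent to a stub are its stopper and the vertex to which it belongs.

*Marker $j$* is the part of the wall in marker strip $j$. Its only cell at height $2jh+h/2$ has $x=6j+8$. We call that cell its *tip*.

**The units.** The *frame* is the cycle formed by the wall and the following three segments:

- the *bottom* $\{(x,-1):-L\le x\le2\}$;
- the *top* $\{(x,Y):-L\le x\le2\}$;
- the *spine* $\{(-L,y):-1\le y\le Y\}$.

*Branch $j$* consists of the *wire* $\{(x,y_j):-L<x\le0\}$, the *bar* $\{(0,y):y_j\le y\le y_j+rw\}$, and the $r$ shifted targets in site $j$.

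For $1\le u\le U$, let $b_u=(-L,y_u+1)$. *Unit $u$* consists of the frame, the *stem* cell $b_u-(1,0)$, and

- if $\tau=1$, branches $1,\dots,u$;
- if $\tau\ge2$, branch $u$ and the cell $b_u+(1,0)$.

```
            +------------ top -------------+
            |                              |======  marker 3
            |                               )       site 3
  stem --- b_2                             |=====   marker 2
            +---- wire ---- bar - targets   )       site 2
            |                              |====    marker 1
            +---- wire ---- bar - targets   )       site 1
            |                              |===     marker 0
            +----------- bottom -----------+
          spine                           wall
```

Figure 1: Schematic of unit 2 for $\tau=1$ and $U=3$. The wall is the same in every unit.

Stack the $U$ units vertically with two empty lines between consecutive frames. Join their stems by a vertical segment, the *trunk*, in the column $x=-L-2$. The result is $S$. We continue to use local coordinates within each unit.

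The wall has $O(Uh^2+U^2)$ cells and the trunk has $O(U^2h)$. So the frame, the trunk, and each branch have $O(L)$ cells. Since $h=O(q^4)$,

$$|S|=O(U^2L)=O(q^{4a+8}).\tag{2}$$

Let $c=\gamma L$, where $\gamma$ is the absolute constant of Lemma 4.3. That lemma proves part 1.

For part 2, let $(T,\sigma,\tau)$ strictly self-assemble $S$, and put $K=2|T|/L$. Below we define what it means for a unit to be *good*. Lemmas 4.4 and 4.5 show that at least $U-1-5K$ units are good. Lemma 4.6 shows that the conclusion of part 2 holds if more than $(D-1)K$ units are good. If that conclusion fails, then $U-1\le(D+4)K$, and hence

$$|T|=KL/2=\Omega(c\,q^{a-1}).$$

By (2) and $a\varepsilon\ge1$, we have $|S|^{1/4-\varepsilon}=O(q^{a-2})$. Since $q$ is large, $|T|>c|S|^{1/4-\varepsilon}$. □

**Lemma 4.2.** *Maps $f_1,\dots,f_r$ with the stated property can be computed in polynomial time.*

*Proof.* Identify the indices $u$ with the polynomials of degree less than $a$ over $\mathbb F_q$, and the indices $k$ with the triples $(s,\lambda,\mu)\in\mathbb F_q^3$. Number the tests $0,\dots,N-1$. To obtain $f_k(u)$, represent $\lambda u(s)+\mu$ by an integer in $[0,q)$ and reduce it modulo $N$.

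Given $D$ distinct polynomials, fix an $s$ at which their values differ. This is possible because $q>aD^2$. For random $\lambda$ and $\mu$, the $D$ values $\lambda u(s)+\mu$ are uniform and pairwise independent. The number of occurrences of a given test therefore has mean at least $D/(2N)$ and variance at most its mean. By Chebyshev's inequality, the probability that some test does not occur is at most $2N^2/D<1$. □

**Lemma 4.3.** *There is an absolute constant $\gamma$ such that $\mathrm C^{\rm tc}_\tau(S)\le\gamma L$ whenever the tests have a solution with at most $N$ types.*

*Proof.* Unless stated otherwise, consecutive tiles below are joined by strong glues with fresh labels, and all other sides have strength 0. Put the seed at the south end of the trunk. Give each trunk cell, each stem, and the cell $b_u$ of each unit $u$ its own type.

All units share one path of $O(L)$ types. It starts just north of $b_1$ and runs north along the spine, east along the top, south along the wall, and west along the bottom. It then makes a *second pass* north along the spine, with new types, up to height $y_U$.

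The north glue of the tile at $b_u$ starts this path at the cell just north of $b_u$. In unit $u$ the path therefore goes once around the frame and stops against $b_u$, which is already occupied. Its second pass reaches height $y_j$ exactly when $j\le u$, and only after the whole wall is in place.

All branches share $O(L)$ types for the wire and the bar. At each of the $r$ roots the bar attaches the type $\rho$ of the solution, through a fresh west glue on $\rho$. It remains to start the correct wires.

- If $\tau=1$, the second-pass tile at each height $y_j$ starts a wire. This produces branches $1,\dots,u$.
- If $\tau\ge2$, those tiles instead have an east glue of strength 1. The tile at $b_u$ attaches a tile at $b_u+(1,0)$ with a south glue of strength $\tau-1$. The first tile of a wire needs both of these bonds, so only branch $u$ grows.

Outside the targets, the sides through which a tile is meant to attach are occupied as soon as it appears, so there is no backward growth. The wall has no glue facing a target, and it occupies all stoppers before any branch starts. Thus each copy of $\rho$ fills exactly its target. The total number of types is $O(L)+N=O(L)$. □

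For the rest of this subsection, let $\mathcal T=(T,\sigma,\tau)$ strictly self-assemble $S$, and let $K=2|T|/L$.

Call the tops, bottoms, and wires *long segments*. A cell of a long segment at distance between 1 and $L/2$ from its east end has no north or south neighbor in $S$. For $1\le d\le L/2$, call a type $t$ a *$d$-head* if both of the following hold.

- Some producible assembly has $t$ on a long segment at distance $d$ from its east end, with the $d$ cells east of it empty.
- Some strongly bonded path starting with $t$ takes $d$ steps east and then one step north or south.

No type is both a $d$-head and a $d'$-head with $d<d'$. Otherwise the path for $d$, transplanted into the assembly for $d'$, would turn too early and leave $S$. We may therefore fix a $d$ for which there are at most $K$ $d$-heads, and we call these simply *heads*. The *checkpoint* of a long segment is its cell at distance $d$ from the east end.

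In unit $u$, let $R_u$ consist of the cells of wire $u$ strictly east of the checkpoint, together with the bar and targets of branch $u$. Unit $u$ is *good* if some producible assembly

- covers the part of the wall in site $u$ of unit $u$,
- has no tile in $R_u$, and
- is *inert* in that site, meaning that no tile placed on a stub would bind strongly to the tile on its stopper.

Inertness holds automatically if the same wall tiles occur, in a producible assembly, at the same positions of a unit lacking branch $u$. In such a unit the stub positions lie outside $S$.

**Lemma 4.4.** *If $\tau=1$, at most $5K+1$ units fail to be good.*

*Proof.* Discard the unit containing the seed, if there is one. At temperature 1, every self-avoiding bonded path from the seed is producible, and every cell of $S$ is the end of such a path. For each remaining unit $u$, choose such a path $\pi_u$ ending at the north end of marker $u$ in unit $u$.

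*Room $j$* of a unit is the set of its cells in site $j$ with $x\ge0$. At most three edges of $S$ leave a room. They lead into marker $j-1$, into marker $j$, and along wire $j$ if that wire is present. Consequently $\pi_u$ enters each room at most once.

We first make an observation.

> $(*)$ Suppose a chosen path crosses the checkpoint of wire $j$ of its unit eastward with type $t$, enters room $j$, and then crosses an adjacent marker. Then $t$ is a head, and $j$ is determined by $t$ and by whether that marker lies to the north or the south.

The path itself shows that $t$ is a head. Consider a second such occurrence, with the same type and direction, at site $j'$. Up to the checkpoint, the second path avoids the rest of its wire, room $j'$, and the marker, because it visits them later and cannot enter the room twice. That room and marker are the only cells of $S$ with $x\ge0$ in their two strips. We can therefore transplant the first path, from its checkpoint to the tip of its marker, onto this prefix. The tip lands in $S$ only if $j=j'$. This proves $(*)$.

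The path $\pi_u$ cannot enter room $u$ from the north, since it would first pass its own endpoint. There are three remaining cases.

*Case 1: $\pi_u$ enters room $u$ from the wire.* It then leaves the room and crosses a marker. By $(*)$, at most $2K$ units are of this kind.

*Case 2: $\pi_u$ avoids room $u$.* It then also avoids wire $u$, and it reaches its endpoint by running east along the top and south along the wall. Its type at the top checkpoint is a head.

Suppose that $u'<u$ are of this kind and have the same head. After the top checkpoint, $\pi_{u'}$ follows the wall through site $u$. Transplant this part, up to the south end of site $u$, onto the prefix of $\pi_u$ ending at the top checkpoint. The required cells are empty, since that prefix avoids the rest of the top, room $u$, and the wall north of room $u$. Unit $u'$ lacks branch $u$, so the result shows that unit $u$ is good. At most $K$ units of this kind fail to be good.

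*Case 3: $\pi_u$ enters room $u$ from the south.* Trace it backward through rooms and markers until it reaches the bottom or a wire $j<u$. It crossed the checkpoint of this long segment eastward with a head $t$. Call the segment, in local coordinates, together with $t$ the *source* of $u$. By $(*)$, there are at most $2K$ sources.

Suppose that $u'<u$ have the same source. Consider the prefix of $\pi_{u'}$ ending at the checkpoint of the source. It avoids the rest of that segment and the subsequent rooms and markers through room $u'$, because these are visited later. It also avoids the wall north of room $u'$, which is an unbranched path leading into that room.

We can therefore transplant onto this prefix the part of $\pi_u$ from the same checkpoint through its first cell after room $u$. The transplanted path must lie in unit $u'$, which lacks branch $u$. It follows that $\pi_u$ crosses room $u$ along the wall, from south to north. Thus $\pi_u$ covers the wall of site $u$ and avoids $R_u$, and the transplant shows that these wall tiles are inert. So unit $u$ is good. At most $2K$ units of this kind fail to be good. □

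**Lemma 4.5.** *If $\tau\ge2$, at most $4K+1$ units fail to be good.*

*Proof.* Again discard any unit containing the seed. Each unit now has three checkpoints. Let $Z_u$ consist of the cells of unit $u$ that are strictly east of a checkpoint on its long segment, together with the wall, the bar, and the targets. Choose a producible assembly $\beta_u$ that is maximal among those avoiding $Z_u$.

Deleting the south end of marker $u-1$ and the north end of marker $u$ splits $Z_u$ into three components. Each meets $S\setminus Z_u$ only through its own checkpoint. Grow $\beta_u$ until one of the two deleted cells first receives a tile.

Up to this point no tile is added outside $Z_u$. By maximality, the first such tile would be at an empty checkpoint whose east neighbor is occupied, but a component cannot receive tiles while its checkpoint is empty. Hence the tiles in each component are grown from its checkpoint tile in $\beta_u$ alone. There are two cases.

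*The growth from the wire checkpoint has reached the tip of a marker.* Its checkpoint type is then a head. If two units had the same head and reached a tip in the same direction, we could transplant this growth from one into the assembly $\beta$ of the other. The tip would land outside $S$. So at most $2K$ units are of this kind.

*Otherwise*, the last tile ends a strongly bonded path from the top or bottom checkpoint, whose type is therefore a head. Suppose that $u'<u$ both use the top, with the same head. The path in unit $u'$ covers the wall of site $u$, and that unit lacks branch $u$. Transplanting the path into $\beta_u$ shows that unit $u$ is good. For the bottom, the same argument applies with $u'>u$. So at most $2K$ units of this kind fail to be good. □

**Lemma 4.6.** *If more than $(D-1)K$ units are good, some type in $T$ passes all the tests. If $\mathcal T$ is directed, it passes them uniquely.*

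*Proof.* Let $\beta$ witness that unit $u$ is good. The only neighbors of $R_u$ in $S$ are the checkpoint and the stoppers. By inertness, in any growth from $\beta$ a stub is filled only after its vertex. Consequently, a tile at any other cell of $R_u$ attaches using only the checkpoint and tiles of $R_u$ that are not on stubs.

Grow $\beta$ to a terminal assembly, and let $\beta'_u$ be the assembly just before the first tile is placed in $R_u$. It has some type $t$ at the checkpoint. The rest of the wire, the bar, and the $r$ roots form a tree, which is subsequently filled from $t$ by strong bonds. In particular, $t$ is a head.

Some head $t$ arises in this way from at least $D$ good units. Fix one filling $\kappa$ of the tree from $t$. It can be transplanted into $\beta'_u$ for each of these units. Choose $k$ such that $f_k$ maps their indices onto all the tests, and let $t^*$ be the type that $\kappa$ places at the $k$th root.

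Given a test with graph $H$, choose one of these units $u$ such that $f_k(u)$ is that test. Any $H$-assembly of $t^*$ can be transplanted onto the $k$th root of $\beta'_u\cup\kappa$. The result can be grown to cover $S$. During this growth, tiles in the copy of $\widehat H$ attach using only tiles in that copy. This proves (P1).

Closed cells lie outside $S$, which proves (P2). Finally, all $H$-assemblies of $t^*$ occur at the same location within producible assemblies. If $\mathcal T$ is directed, they agree on their common cells. □

## 4.2 The Minimum Tile Set Problem is $\Sigma_2^{\mathsf P}$-complete at Every Temperature

We can now prove the main theorem.

**Theorem 4.7.** *For every fixed $\tau\ge1$, $\mathrm{MinTileSet}_\tau$ is $\Sigma_2^{\mathsf P}$-complete. Moreover, for every fixed $0<\varepsilon<1/4$ it is $\Sigma_2^{\mathsf P}$-hard, under polynomial-time many-one reductions, to distinguish the pairs $\langle S,c\rangle$ with*

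$$\mathrm C^{\rm tc}_\tau(S)\le c\qquad\text{from those with}\qquad\mathrm C^{\rm tc}_\tau(S)>c\,|S|^{1/4-\varepsilon}.$$

*Proof.* Membership is proved as in [2]. Guess a system with at most $\min(c,|S|)$ types, strengths at most $\tau$, and its seed in $S$. Then check universally that no sequence of at most $|S|$ attachments leaves $S$ or ends in a terminal assembly smaller than $S$.

For hardness, apply Theorem 3.1 to $\Phi$. Choose $N$, polynomial in $|\Phi|$, that bounds the number of tests, their coordinates, and the number of types in Lemma 3.2. Apply Theorem 4.1 to obtain $\langle S,c\rangle$.

If $\Phi$ is true, the tests have a solution with at most $N$ types, so $\mathrm C^{\rm tc}_\tau(S)\le c$. If $\Phi$ is false, no tile type passes all the tests, so $\mathrm C^{\rm tc}_\tau(S)>c|S|^{1/4-\varepsilon}$. □

**Corollary 4.8.** *For every $\tau\ge1$ and $0<\varepsilon<1/4$, there are arbitrarily large finite shapes $S$ with*

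$$\mathrm C^{\rm dtc}_\tau(S)>|S|^{1/4-\varepsilon}\,\mathrm C^{\rm tc}_\tau(S).$$

*Proof.* Apply the reduction to a fixed true formula with $N$ arbitrarily large. Then $\mathrm C^{\rm tc}_\tau(S)\le c$. By Theorem 3.1 no type passes all the tests uniquely, so Theorem 4.1 gives $\mathrm C^{\rm dtc}_\tau(S)>c|S|^{1/4-\varepsilon}$. □

# 5 Conclusion

Competition for space is enough to make the minimum tile set problem $\Sigma_2^{\mathsf P}$-complete. At temperature 1 the problem remains that hard to approximate within a polynomial factor, and nondeterminism can save a polynomial factor in tile types. The directed problem at temperature 1 lies in NP, by the verification algorithm of [1]. The contrast that [2] found between the two problems therefore persists without cooperation.

Our arguments leave several questions unanswered.

1. What is the best exponent in Theorem 4.7 at temperature 1? A linear bound of Ivanov and Regnault [6, Theorem 1] on the width and height of finite directed assemblies gives $\mathrm C^{\rm dtc}_1(S)=\Omega(\sqrt{|S|})$. If a comparable bound holds for $\mathrm C^{\rm tc}_1$, then using one type per cell achieves exponent $1/2$.
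2. How hard is it to approximate $\mathrm C^{\rm dtc}_1$? The tests of Section 3 have no directed solution, so a different family would be needed.
3. Bryans et al. [2] gave an infinite shape that strictly self-assembles at temperature 2, but not in any directed system at that temperature. Is there such a shape at temperature 1?
4. Our shapes have many holes, while the problem for trees is solvable in polynomial time [1, 2]. What is its complexity for shapes without holes?

# References

[1] L. M. Adleman, Q. Cheng, A. Goel, M.-D. Huang, D. Kempe, P. Moisset de Espanés, and P. W. K. Rothemund. Combinatorial optimization problems in self-assembly. In *STOC 2002*, pages 23–32.

[2] N. Bryans, E. Chiniforooshan, D. Doty, L. Kari, and S. Seki. The power of nondeterminism in self-assembly. *Theory of Computing*, 9:1–29, 2013. arXiv:1006.2897.

[3] S. Cannon, E. D. Demaine, M. L. Demaine, S. Eisenstat, M. J. Patitz, R. Schweller, S. M. Summers, and A. Winslow. Two hands are better than one (up to constant factors). arXiv:1201.1650, 2012.

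[4] B. Chor and O. Goldreich. On the power of two-point based sampling. *Journal of Complexity*, 5:96–106, 1989.

[5] M. Cook, Y. Fu, and R. Schweller. Temperature 1 self-assembly: Deterministic assembly in 3D and probabilistic assembly in 2D. In *SODA 2011*.

[6] S. Ivanov and D. Regnault. A linear bound for the size of the finite terminal assembly of a directed non-cooperative tile assembly system. arXiv:2405.18630, 2024.

[7] P.-É. Meunier, M. J. Patitz, S. M. Summers, G. Theyssier, A. Winslow, and D. Woods. Intrinsic universality in tile self-assembly requires cooperation. In *SODA 2014*.

[8] P.-É. Meunier, D. Regnault, and D. Woods. The program-size complexity of self-assembled paths. In *STOC 2020*.

[9] P.-É. Meunier and D. Woods. The non-cooperative tile assembly model is not intrinsically universal or capable of bounded Turing machine simulation. In *STOC 2017*.

[10] P. W. K. Rothemund and E. Winfree. The program-size complexity of self-assembled squares. In *STOC 2000*, pages 459–468.

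[11] L. J. Stockmeyer. The polynomial-time hierarchy. *Theoretical Computer Science*, 3:1–22, 1976.

[12] C. Umans. Hardness of approximating $\Sigma_2^p$ minimization problems. In *FOCS 1999*.

[13] E. Winfree. *Algorithmic Self-Assembly of DNA*. PhD thesis, California Institute of Technology, 1998.

[14] C. Wrathall. Complete sets and the polynomial-time hierarchy. *Theoretical Computer Science*, 3:23–33, 1976.
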